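\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\emf}{e_{\mathrm{mf}}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bk}[2]{\langle #1, #2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{Ground state energy of the Bose--Hubbard model with large coordination
number via the square root of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

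\maketitle

\begin{abstract}
We consider the Bose--Hubbard model on a graph in which every site has $z$
neighbours. Farhat, P\'erice and Petrat showed, by means of a new quantum de
Finetti theorem, that its ground state energy per site tends to the mean-field
energy as $z\to\infty$. We give a short and elementary proof of this result,
which also bounds the error by an explicit constant over $z+1$. The square root
of the graph Laplacian turns the kinetic energy into a sum of squares, each
concentrated on a single site. In the Bargmann representation the other sites
enter such a square only through a complex number, and what remains is the
mean-field problem.
\end{abstract}

\section{Introduction}

\subsection{Context}

The Bose--Hubbard model is the standard lattice model for the transition between
a superfluid and a Mott insulator \cite{FWGF}. Its phase diagram is usually
computed in mean-field theory, that is, by minimizing the energy over states
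that factorize over the lattice sites \cite{FWGF,RK}. On the complete graph this
approximation was justified by Bru and Dorlas \cite{BD}.

For arbitrary regular graphs, Farhat, P\'erice and Petrat \cite{FPP} proved that
mean-field theory gives the exact ground state energy per site in the limit of
large coordination number $z$; see \cite{FPPdyn} for the dynamics. They reduce
the model to one site and its neighbours, and use moment bounds to extract
limits of reduced density matrices. The limits are then identified by a
polaron-type quantum de Finetti theorem, which they prove by finite dimensional
approximation and Fock space localization. This argument gives no rate. A
related result for bounded two-site interactions in local dimension $d$ is due
to Brand\~ao and Harrow \cite{BH}. By measuring some of the sites and applying
entropy inequalities, they show that product states attain the ground state
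energy per edge up to $O\big((d^2\ln d/z)^{1/3}\big)$. To use this for bosons,
one would also have to control a cutoff in the occupation numbers.

In this note we prove the main theorem of \cite{FPP} by a direct inequality at
fixed $z$. It requires no de Finetti theorem, compactness, cutoff or a priori
bound on the ground state. The only inputs are H\"older's inequality for a
finite sum and the orthogonality of monomials in a Gaussian measure. The de
Finetti theorem of \cite{FPP}, which is of independent interest, is neither used
nor reproved here.

Two of the ideas below are classical. Bounding a Hamiltonian from below one
summand at a time goes back at least to Anderson \cite{Anderson}, and is also
the first step in \cite{FPP}. Replacing anti-normally ordered operators by
complex numbers is the coherent state method of Bargmann, Berezin and Lieb
\cite{Bargmann,Berezin,Lieb}; we apply it to some of the modes only, as Lieb,
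Seiringer and Yngvason do in \cite{LSY}. Our contribution is the choice of the
summands, which we take from the square root of the graph Laplacian. To our
knowledge, this argument and the resulting rate are new for the Bose--Hubbard
model.

\subsection{Model}

Let $(V,E)$ be a finite simple graph in which every vertex has $z\ge1$
neighbours, so that $\abs{E}=z\abs{V}/2$. Each site carries a copy of
$\ell^2(\N)$, where $\N=\{0,1,\dots\}$, with orthonormal basis
$(\ket{n})_{n\in\N}$. The creation operator is
$a^*\ket{n}=\sqrt{n+1}\,\ket{n+1}$, its adjoint is $a$, and
$\cN\coloneqq a^*a$. If $A$ is a one-site operator, $A_x$ denotes its action on
the factor $x$ of $\ell^2(\N)^{\otimes V}$. Thus $[a_x,a_y^*]=\delta_{xy}$.
Scalar products are linear in the second argument.

For $J\ge0$, $\mu\in\R$ and $U>0$, the Bose--Hubbard Hamiltonian is
\begin{equation}\label{eq:H}
  H_V\coloneqq-\frac Jz\sum_{\{x,y\}\in E}\big(a_x^*a_y+a_y^*a_x\big)
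  +\sum_{x\in V}\big(J\cN_x+W(\cN_x)\big),
  \qquad W(n)\coloneqq-\mu n+\frac U2\,n(n-1).
\end{equation}
The mean-field energy of a unit vector $\varphi\in\ell^2(\N)$, written
$\bk{\varphi}{h_\varphi\varphi}$ in \cite{FPP}, is
\begin{equation}\label{eq:E}
  \cE(\varphi)\coloneqq-J\abs{\alpha_\varphi}^2+J\bk{\varphi}{\cN\varphi}
  +\bk{\varphi}{W(\cN)\varphi},
  \qquad \alpha_\varphi\coloneqq\bk{\varphi}{a\varphi}.
\end{equation}
We compare the two energies
\[
  e_V\coloneqq\inf_{\norm{\psi}=1}\frac{\bk{\psi}{H_V\psi}}{\abs{V}},
  \qquad
  \emf\coloneqq\inf_{\norm{\varphi}=1}\cE(\varphi).
\]

Let $\cD\subset\ell^2(\N)$ and $\cD_V\subset\ell^2(\N)^{\otimes V}$ be the
spaces of finite linear combinations of occupation number basis vectors. Both
infima may be restricted to these spaces, on which all our computations take
place. Indeed, $H_V$ is an orthogonal sum of finite Hermitian matrices, one for
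each total particle number, so $\cD_V$ is a core. Likewise, $\cE$ is $+\infty$
outside the domain of $\cN$, and on that domain it is continuous for the graph
norm, in which $\cD$ is dense.

Finally, since $W(n+1)-W(n)=Un-\mu$, the minimum of $W$ over $\N$ is attained at
\[
  n_0\coloneqq\big\lceil \max(\mu,0)/U\big\rceil .
\]

\subsection{Main results}

We prove the following quantitative form of the main theorem of \cite{FPP}.

\begin{theorem}\label{th:main}
Let $U>0$, $J\ge0$ and $\mu\in\R$. On every finite graph with constant
coordination number $z\ge1$,
\[
  \emf-\frac{J(n_0+1)}{z+1}\;\le\;e_V\;\le\;\emf .
\]
In particular, $e_{V_z}\to\emf$ as $z\to\infty$ along any sequence of such
graphs $(V_z,E_z)$.
\end{theorem}

\begin{remark}
The error depends on the graph only through $z$. For instance, on the periodic
$d$-dimensional cubic lattice it is $O(1/d)$, uniformly in the volume.
\end{remark}

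Product states give the upper bound. For the lower bound we write $H_V$, up to a
constant, as a sum of non-negative terms indexed by the sites. The term with
index $x$ involves the other sites only through one linear combination of their
creation operators. The next lemma, an instance of the coherent state method,
allows us to treat that combination as a number.

\begin{lemma}[$c$-number substitution]\label{lem:sub}
Let $w\colon\N\to\R$ and $\kappa\in\R$ be such that
\begin{equation}\label{eq:hyp}
  \forall\beta\in\C,\ \varphi\in\cD,\qquad
  J\norm{(a^*+\beta)\varphi}^2+\bk{\varphi}{w(\cN)\varphi}
  \ge\kappa\norm{\varphi}^2 .
\end{equation}
Then, for all $x\in V$, all complex numbers $(t_y)_{y\ne x}$ and all
$\psi\in\cD_V$,
\begin{equation}\label{eq:concl}
  J\,\Big\lVert\Big(a_x^*+\sum_{y\ne x}t_ya_y^*\Big)\psi\Big\rVert^2
  +\bk{\psi}{w(\cN_x)\psi}\ge\kappa\norm{\psi}^2 .
\end{equation}
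\end{lemma}

Theorem~\ref{th:main} is proved in Section~\ref{sec:energy}: the upper bound in
Section~\ref{sec:upper}, the decomposition of $H_V$ in
Section~\ref{sec:squares}, and the lower bound in Section~\ref{sec:lower}.
Section~\ref{sec:sub} contains the proof of Lemma~\ref{lem:sub}.

\section{Ground state energy convergence}\label{sec:energy}

\subsection{Upper energy bound}\label{sec:upper}

We use the same trial states as \cite{FPP}.

\begin{proposition}[Upper energy bound]\label{prop:upper}
We have $e_V\le\emf$.
\end{proposition}

\begin{proof}
Let $\varphi\in\cD$ be a unit vector and $\psi=\varphi^{\otimes V}$. Then
$\bk{\psi}{a_x^*a_y\psi}=\abs{\alpha_\varphi}^2$ for $x\ne y$. As there are
$z\abs{V}/2$ edges, $\bk{\psi}{H_V\psi}=\abs{V}\,\cE(\varphi)$. Now minimize
over $\varphi$.
\end{proof}

\subsection{Square root of the Laplacian}\label{sec:squares}

Let $L$ be the normalized graph Laplacian: $L_{xx}=1$, $L_{xy}=-1/z$ if
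$\{x,y\}\in E$, and $L_{xy}=0$ otherwise. It is real and symmetric, and it is
positive semidefinite because
$\bk{f}{Lf}=\frac1z\sum_{\{x,y\}\in E}\abs{f_x-f_y}^2$. Hence it has a real,
symmetric, positive semidefinite square root. We set
\[
  S\coloneqq\sqrt L,\qquad b_x^*\coloneqq\sum_{y\in V}S_{xy}\,a_y^* .
\]
We also shift the energies by introducing
\[
  w(n)\coloneqq W(n)-W(n_0)\ge0,\qquad c\coloneqq W(n_0)-J .
\]
The many-body and mean-field energies then take the same form.

\begin{proposition}[Sums of squares]\label{prop:squares}
For unit vectors $\psi\in\cD_V$ and $\varphi\in\cD$,
\begin{align}
  \bk{\psi}{H_V\psi}-c\,\abs{V}
  &=\sum_{x\in V}\Big(J\norm{b_x^*\psi}^2+\bk{\psi}{w(\cN_x)\psi}\Big),
  \label{eq:Hsq}\\
  \cE(\varphi)-c
  &=\min_{\beta\in\C}\Big(J\norm{(a^*+\beta)\varphi}^2
    +\bk{\varphi}{w(\cN)\varphi}\Big).
  \label{eq:Esq}
\end{align}
\end{proposition}

\begin{proof}
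From $S^{\mathsf T}S=L$ and the commutation relations we get
\[
  \sum_{x\in V}b_xb_x^*=\sum_{x,y\in V}L_{xy}\,a_xa_y^*
  =\sum_{x\in V}(\cN_x+1)-\frac1z\sum_{\{x,y\}\in E}\big(a_x^*a_y+a_y^*a_x\big).
\]
Comparison with \eqref{eq:H} gives \eqref{eq:Hsq}. On one site, completing the
square yields
\[
  \norm{(a^*+\beta)\varphi}^2
  =\bk{\varphi}{\cN\varphi}+1-\abs{\alpha_\varphi}^2
  +\abs{\beta+\overline{\alpha_\varphi}}^2 .
\]
Since $J\ge0$, comparison with \eqref{eq:E} gives \eqref{eq:Esq}.
\end{proof}

The rows of $S$ are unit vectors, since $\sum_y(S_{xy})^2=L_{xx}=1$. For large
$z$, almost all of their weight lies on the diagonal. This is the source of the
mean-field behaviour.

\begin{proposition}[Diagonal of the square root]\label{prop:diag}
For every $x\in V$,
\[
  (S_{xx})^2\ge\frac z{z+1}.
\]
\end{proposition}

\begin{proof}
Let $(u_j)$ be an orthonormal eigenbasis of $L$ with eigenvalues
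$\lambda_j\ge0$, and put $p_j=\abs{u_j(x)}^2$. By H\"older's inequality,
\[
  1=L_{xx}=\sum_jp_j\,\lambda_j^{1/3}\lambda_j^{2/3}
  \le\Big(\sum_jp_j\lambda_j^{1/2}\Big)^{2/3}
     \Big(\sum_jp_j\lambda_j^2\Big)^{1/3}
  =\Big((S_{xx})^2\,(L^2)_{xx}\Big)^{1/3}.
\]
The claim follows because $(L^2)_{xx}=\sum_y(L_{xy})^2=1+1/z$.
\end{proof}

\subsection{Lower energy bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The upper bound is Proposition~\ref{prop:upper}. By \eqref{eq:Esq} we have
$\emf\ge c$ and, by homogeneity, \eqref{eq:hyp} holds with $\kappa=\emf-c$.
Let $\psi\in\cD_V$ be a unit vector and $x\in V$. We use
Proposition~\ref{prop:diag} together with $J\ge0$ and $w\ge0$, and then
Lemma~\ref{lem:sub}:
\begin{align*}
  J\norm{b_x^*\psi}^2+\bk{\psi}{w(\cN_x)\psi}
  &\ge\frac z{z+1}\bigg(J\,\Big\lVert\Big(a_x^*
     +\sum_{y\ne x}\frac{S_{xy}}{S_{xx}}\,a_y^*\Big)\psi\Big\rVert^2
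     +\bk{\psi}{w(\cN_x)\psi}\bigg)\\
  &\ge\frac z{z+1}\,(\emf-c).
\end{align*}
Summing over $x$ in \eqref{eq:Hsq} and minimizing over $\psi$ gives
$e_V-c\ge\frac z{z+1}(\emf-c)$, that is,
\[
  e_V\ge\emf-\frac{\emf-c}{z+1}.
\]
Finally, $\emf-c\le\cE(\ket{n_0})-c=J(n_0+1)$.
\end{proof}

\section{The \texorpdfstring{$c$}{c}-number substitution}\label{sec:sub}

We pass to the Bargmann representation \cite{Bargmann} on all sites except one,
and verify the properties that we need.

\begin{proof}[Proof of Lemma~\ref{lem:sub}]
Let $Y=V\setminus\{x\}$. Every $\psi\in\cD_V$ is a finite sum
$\psi=\sum_{m\in\N^Y}\psi_m\otimes\ket{m}$, where $\psi_m\in\cD$ is a vector at
the site $x$ and $\ket{m}=\bigotimes_{y\in Y}\ket{m_y}$. We associate with it
the $\cD$-valued polynomial
\[
  \psi(\zeta)\coloneqq\sum_{m\in\N^Y}\psi_m
  \prod_{y\in Y}\frac{\zeta_y^{m_y}}{\sqrt{m_y!}},
  \qquad\zeta\in\C^Y .
\]
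Integration in polar coordinates gives
$\pi^{-1}\int_\C\overline{u}^{\,k}u^n e^{-\abs{u}^2}\,d^2u=n!\,\delta_{kn}$.
Hence, with
$d\nu(\zeta)\coloneqq\prod_{y\in Y}\pi^{-1}e^{-\abs{\zeta_y}^2}d^2\zeta_y$,
\[
  \forall\psi,\chi\in\cD_V,\qquad
  \bk{\psi}{\chi}=\int\bk{\psi(\zeta)}{\chi(\zeta)}\,d\nu(\zeta).
\]
The operators $A=a^*$ and $A=w(\cN)$ at the site $x$ act on the coefficients
$\psi_m$, so $(A_x\psi)(\zeta)=A\,\psi(\zeta)$. For $y\in Y$ we have
$(a_y^*\psi)(\zeta)=\zeta_y\,\psi(\zeta)$, because
$\sqrt{n+1}\,\zeta_y^{n+1}/\sqrt{(n+1)!}=\zeta_y\cdot\zeta_y^n/\sqrt{n!}$.
With $\beta(\zeta)\coloneqq\sum_{y\in Y}t_y\zeta_y$, the left-hand side of
\eqref{eq:concl} therefore equals
\[
  \int\Big(J\norm{(a^*+\beta(\zeta))\,\psi(\zeta)}^2
  +\bk{\psi(\zeta)}{w(\cN)\,\psi(\zeta)}\Big)\,d\nu(\zeta).
\]
Applying \eqref{eq:hyp} for each $\zeta$, we see that this is at least
$\kappa\int\norm{\psi(\zeta)}^2\,d\nu(\zeta)=\kappa\norm{\psi}^2$.
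\end{proof}

\begin{thebibliography}{99}

\bibitem{Anderson}
P.~W. Anderson,
\emph{Limits on the energy of the antiferromagnetic ground state},
Phys. Rev. \textbf{83} (1951), 1260.

\bibitem{Bargmann}
V.~Bargmann,
\emph{On a Hilbert space of analytic functions and an associated integral
transform, Part~I},
Comm. Pure Appl. Math. \textbf{14} (1961), 187--214.

\bibitem{Berezin}
F.~A. Berezin,
\emph{Covariant and contravariant symbols of operators},
Math. USSR Izv. \textbf{6} (1972), 1117--1151.

\bibitem{BH}
F.~G.~S.~L. Brand\~ao and A.~W. Harrow,
\emph{Product-state approximations to quantum ground states},
arXiv:1310.0017 (2013).

\bibitem{BD}
J.-B. Bru and T.~C. Dorlas,
\emph{Exact solution of the infinite-range-hopping Bose--Hubbard model},
J. Stat. Phys. \textbf{113} (2003), 177--196.

\bibitem{FPPdyn}
S.~Farhat, D.~P\'erice and S.~Petrat,
\emph{Mean-field dynamics of the Bose--Hubbard model in high dimension},
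arXiv:2501.05304 (2025).

\bibitem{FPP}
S.~Farhat, D.~P\'erice and S.~Petrat,
\emph{Ground state energy of the Bose--Hubbard model with large coordination
number with a polaron-type quantum de Finetti theorem},
arXiv:2603.29562 (2026).

\bibitem{FWGF}
M.~P.~A. Fisher, P.~B. Weichman, G.~Grinstein and D.~S. Fisher,
\emph{Boson localization and the superfluid-insulator transition},
Phys. Rev. B \textbf{40} (1989), 546--570.

\bibitem{Lieb}
E.~H. Lieb,
\emph{The classical limit of quantum spin systems},
Commun. Math. Phys. \textbf{31} (1973), 327--340.

\bibitem{LSY}
E.~H. Lieb, R.~Seiringer and J.~Yngvason,
\emph{Justification of $c$-number substitutions in bosonic Hamiltonians},
Phys. Rev. Lett. \textbf{94} (2005), 080401.

\bibitem{RK}
D.~S. Rokhsar and B.~G. Kotliar,
\emph{Gutzwiller projection for bosons},
Phys. Rev. B \textbf{44} (1991), 10328--10332.

\end{thebibliography}

\end{document}
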